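# A direct proof that conjugacy of left-orderings of a free product is universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderoni and Clay proved that conjugacy of left-orderings of a free product of two nontrivial countable left-orderable groups is a universal countable Borel equivalence relation. We give a one-page proof that uses a single explicit reduction and no earlier universality theorem. It applies to every countable left-ordered group with a convex nonabelian free subgroup. In an independent section we reprove their non-smoothness theorem for knot groups, using the Alexander polynomial in place of slope detection.

## 1. Introduction

We identify a left-ordering of a countable group $\Gamma$ with its positive cone. Thus an *ordering* is a set $P\subseteq\Gamma$ with $PP\subseteq P$ and $\Gamma=P\sqcup P^{-1}\sqcup\{1\}$, and $g<h$ means $g^{-1}h\in P$. The orderings form a closed set $\mathrm{LO}(\Gamma)\subseteq 2^\Gamma$. The group acts on this set by conjugation, with orbit relation $E_{\mathrm{lo}}(\Gamma)$. A countable Borel equivalence relation is *universal* if every countable Borel equivalence relation Borel reduces to it.

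Our main purpose is to give a simpler proof of the following theorem.

**Theorem 1** (Calderoni–Clay [3, Theorem 1.1]). *If $G$ and $H$ are nontrivial countable left-orderable groups, then $E_{\mathrm{lo}}(G*H)$ is universal.*

Nontriviality is implicit in [3], and is necessary.

### The known proof

The only proof I know is spread over three papers and has five stages.

1. The shift of $\mathbb F_2$ on $2^{\mathbb F_2}$ is universal (Dougherty–Jackson–Kechris [10]).
2. This shift reduces to $E_{\mathrm{lo}}(\mathbb Z\wr\mathbb F_2)$ [2, Proposition 4.2].
3. That relation reduces to $E_{\mathrm{lo}}(\mathbb F_\infty)$ [2, Corollary 3.6].
4. That relation reduces to $E_{\mathrm{lo}}(\mathbb F_2)$ [2, Proposition 3.3].
5. That relation reduces to $E_{\mathrm{lo}}(G*H)$ [3, Section 3].

Stages 4 and 5 must control which elements can conjugate one ordering to another. Each constructs a relatively convex free subgroup $C$ such that $hCh^{-1}\subseteq C$ forces $h\in C$. Both use the relative convexity and malnormality of free factors. Stage 4 also needs a set of generators with almost disjoint translates, and stage 5 needs a case analysis of conjugates of commutators.

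### What is new

We replace all five stages by one construction. We code points as algebraically independent reals, and write the equivalence class of a point into an ordering as "ratios" of group elements. Ratios are preserved by every isomorphism of ordered groups, so there is no need to identify the conjugating element. The argument therefore proves more.

**Theorem 2.** *Let $\Gamma$ be a countable left-ordered group with a convex nonabelian free subgroup. Let $E$ be a countable Borel equivalence relation on a standard Borel space $X$. There is a Borel injection $x\mapsto P_x$ from $X$ to $\mathrm{LO}(\Gamma)$ such that*
$$x\mathrel{E}y\iff P_x\text{ and }P_y\text{ are conjugate}\iff \alpha(P_x)=P_y\text{ for some }\alpha\in\operatorname{Aut}(\Gamma).$$
*In particular, $E_{\mathrm{lo}}(\Gamma)$ is universal.*

To my knowledge Theorem 2 is new. Algebraically independent reals are a familiar coding device, used for Archimedean groups by Calderoni, Marker, Motto Ros and Shani [5]. Modifying an ordering on a convex subgroup, and comparing that subgroup with its conjugates, are ideas already used in [2].

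Sections 2 and 3 contain the whole proof of Theorems 1 and 2. Section 4 treats the other two theorems stated in the introduction of [3].

## 2. Standard facts

We use three classical results.

**(A)** Every countable Borel equivalence relation is the orbit relation of a Borel action of a countable group (Feldman–Moore [11]). The group can therefore be taken to be free of countably infinite rank.

**(B)** There is an uncountable Borel subset of $\mathbb R$ that is algebraically independent over $\mathbb Q$ (von Neumann [15]; this also follows from [14, Theorem 19.1]).

**(C)** Free groups are bi-orderable, that is, they have conjugation-invariant orderings [6, Chapter 3].

We also use the usual lexicographic constructions [6, Chapters 1–2]. Recall that a subgroup is *convex* if it contains every element lying between two of its elements.

**(O1)** Let $\pi\colon A\to B$ be a homomorphism, $Q\in\mathrm{LO}(B)$ and $R\in\mathrm{LO}(\ker\pi)$. Then $\pi^{-1}(Q)\cup R$ is an ordering of $A$ in which $\ker\pi$ is convex.

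**(O2)** The convex subgroups of an ordering $P$ form a chain. If $C$ is one of them, then $P\setminus C$ is invariant under conjugation by $C$. We may *reorder* $C$ by any $Q\in\mathrm{LO}(C)$: the set $(P\setminus C)\cup Q$ is again an ordering. Its convex subgroups are those of $Q$ together with those of $P$ that contain $C$.

## 3. The proof

**Theorem 2 implies Theorem 1.** The kernel $K$ of $G*H\to G\times H$ is free on the commutators $[g,h]$ with $g\in G\setminus\{1\}$ and $h\in H\setminus\{1\}$ [16, Chapter I, Proposition 4]. Its rank is infinite because $G$ and $H$ are infinite. Both $K$ and $G\times H$ are left-orderable, so by (O1), $K$ is convex in some ordering of $G*H$. ∎

**Proof of Theorem 2.** Let $K$ be the convex free subgroup. We may assume that its rank is infinite. Otherwise, replace it by $[K,K]$, which has infinite rank and can be made convex by (O1) and (O2).

Write $K=\langle a,b\rangle*F$, where $a,b$ are two basis elements and $F$ is generated by the others. Let $\pi\colon K\to F$ be the retraction killing $a$ and $b$. Its kernel $N$ is free on the elements $waw^{-1}$ and $wbw^{-1}$, for $w\in F$.

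Take a bi-ordering $B$ of $K$ and reorder $K$ by $\pi^{-1}(B\cap F)\cup(B\cap N)$. By (O1) and (O2), this gives $P\in\mathrm{LO}(\Gamma)$ such that
$$N\text{ is convex},\qquad wPw^{-1}=P\quad\text{for all }w\in F. \tag{1}$$

For $Q\in\mathrm{LO}(\Gamma)$ and $g,h\in\Gamma$, define the *ratio*
$$r_Q(g,h)=\sup\{m/n:\ m\in\mathbb Z,\ n\ge1,\ g^{-m}h^n\in Q\}\in[-\infty,\infty].$$
The function $r_P$ takes only countably many values. Deleting them from the set in (B) leaves an uncountable Borel set, into which $X$ embeds by the Borel isomorphism theorem. So we may assume that
$$X\subseteq\mathbb R\text{ is Borel, is algebraically independent, and contains no value of }r_P. \tag{2}$$
By (A), $E$ is the orbit relation of a Borel action $(w,x)\mapsto w\cdot x$ of $F$ on $X$.

*The reduction.* For $x\in X$, define a homomorphism $\lambda_x\colon N\to(\mathbb R,+)$ on the free basis by
$$\lambda_x(waw^{-1})=1,\qquad \lambda_x(wbw^{-1})=w^{-1}\cdot x .$$
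Reorder $N$ by the sign of $\lambda_x$, breaking ties with $P$:
$$P_x=(P\setminus N)\ \cup\ \{g\in N:\lambda_x(g)>0\}\ \cup\ (P\cap\ker\lambda_x).$$
By (O1) and (O2), this is an ordering of $\Gamma$ in which $N$ is convex. The map $x\mapsto P_x$ is Borel, because $x\mapsto\lambda_x(g)$ is Borel for each $g\in N$.

*Equivalent points give conjugate orderings.* For $v\in F$, the identity $\lambda_{v\cdot x}(vgv^{-1})=\lambda_x(g)$ holds on the basis of $N$, hence for all $g\in N$. Together with (1), this gives $vP_xv^{-1}=P_{v\cdot x}$.

*Isomorphic orderings come from equivalent points.* For $g,h\in N$ we have $\lambda_x(g^{-m}h^n)=n\lambda_x(h)-m\lambda_x(g)$. Hence
$$r_{P_x}(g,h)=\begin{cases}\lambda_x(h)/\lambda_x(g)&\text{if }\lambda_x(g)>0,\\ r_P(g,h)&\text{if }\lambda_x(g)=\lambda_x(h)=0,\\ \pm\infty&\text{otherwise.}\end{cases}\tag{3}$$
In particular $r_{P_x}(a,b)=x$, so $x\mapsto P_x$ is injective.

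Suppose that $\alpha(P_x)=P_y$ with $\alpha\in\operatorname{Aut}(\Gamma)$. Both $N$ and $\alpha(N)$ are convex for $P_y$, so one contains the other. After exchanging $x$ with $y$ and inverting $\alpha$ if necessary, we have $\alpha(N)\subseteq N$. Now
$$x=r_{P_x}(a,b)=r_{P_y}(\alpha(a),\alpha(b)).$$
By (2), $x$ is finite and is not a value of $r_P$. So the first case of (3) applies, and
$$x=\lambda_y(\alpha(b))/\lambda_y(\alpha(a)).$$
Thus $x$ lies in the field generated by the orbit $F\cdot y\subseteq X$. Since $X$ is algebraically independent, $x\in F\cdot y$. ∎

**Further examples.** By (O1), Theorem 2 applies to every countable group having a nonabelian free normal subgroup with left-orderable quotient. Hence $E_{\mathrm{lo}}$ is universal for the group of every nontrivial fibred knot, where [3] gives non-smoothness.

It is also universal for the braid groups $B_n$ with $n\ge3$. Indeed, the Dehornoy ordering of $B_n$ has a convex copy of $B_3$ [9]. This is the trefoil group, whose commutator subgroup is free of rank two and can be made convex by reordering.

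## 4. The non-smoothness theorems

This section is independent of Section 3. Recall that a relation is *smooth* if it Borel reduces to equality on $\mathbb R$. We use two standard facts.

**(S1)** Borel subrelations of smooth countable Borel equivalence relations are smooth [10]. So if a Borel injection sends $E$-classes into classes of a smooth countable Borel equivalence relation, the Borel equivalence relation $E$ is smooth.

**(S2)** If a countable group acts continuously, with a dense orbit, on a Polish space without isolated points, its orbit relation is not smooth [12, Corollary 3.5]. Examples are the shift on $2^{\mathbb Z}$ and translation by a countable dense subgroup of $\mathbb R$.

As observed in [2], it follows that *a continuous action of a countable group on a nonempty compact metrizable space has a finite orbit if its orbit relation is smooth*. Indeed, a minimal nonempty closed invariant set has an isolated point by (S2). By minimality all its points are isolated, so it is finite.

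This immediately gives [3, Theorem 1.2], by the same argument as there. If $\Gamma$ is left-orderable, has no nontrivial finite quotient, and $E_{\mathrm{lo}}(\Gamma)$ is smooth, then a finite orbit is a fixed point. So $\Gamma$ is bi-orderable.

**Theorem 3** ([3, Theorem 1.3]). *If $\Gamma$ is a non-cyclic knot group, then $E_{\mathrm{lo}}(\Gamma)$ is not smooth.*

The proof in [3] rests on the theorem of Boyer, Gordon and Hu [1] that the slope $2g-1$ of a knot of genus $g\geq1$ is order-detected. We avoid that theorem. Besides the left-orderability of knot groups [13] and basic properties of the Alexander polynomial, we need only the following.

**Conrad's theorem** [7; 6, Chapter 9]. *Suppose that in a left-ordered group, for all $g,h>1$ there is $n\ge1$ with $g<hg^n$. Let $D$ be the smallest convex subgroup containing a given nontrivial element. Then $D$ has a largest proper convex subgroup $C$, and $C$ is the kernel of a homomorphism $D\to\mathbb R$.*

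The affine action in Case 2 below is built in the manner of Burde and de Rham, using a special case of Strebel's lifting argument [17]. The orderings it induces go back to Smirnov, and were used for Baumslag–Solitar groups in [4].

**Proof of Theorem 3.** Let $N=[\Gamma,\Gamma]$. A Wirtinger presentation gives
$$\Gamma=\langle t,s_1,\dots,s_k\mid r_1,\dots,r_k\rangle,$$
where $t$ is a meridian and each $s_i$ lies in $N$. Reidemeister–Schreier rewriting gives $N=\langle S\mid R\rangle$, with generators $t^js_it^{-j}$ and relators $t^jr_it^{-j}$ for $j\in\mathbb Z$.

Consider the linear map $\mathbb Q^{(R)}\to\mathbb Q^{(S)}$ that sends each relator to its vector of exponent sums. Its cokernel is $H_1(N;\mathbb Q)$. It is given by a $k\times k$ matrix over $\mathbb Q[t^{\pm1}]$ whose determinant is the Alexander polynomial. That polynomial is nonzero and, normalized to have nonzero constant term, has even degree [8, Chapter IX]. Therefore:

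- the exponent-sum vectors of the relators are linearly independent;
- $d=\dim H_1(N;\mathbb Q)$ is even.

Suppose that $E_{\mathrm{lo}}(\Gamma)$ is smooth. The orderings in which $N$ is convex form a nonempty closed invariant set, so one of them, $P$, has a finite orbit. Choose $q\ge1$ such that $g^qPg^{-q}=P$ for all $g\in\Gamma$.

*Case 1: $d=0$.* For $g,h\in P$ we have $g\le g^q<hg^q$, so Conrad's theorem applies. Put $\gamma=t^q$. Let $D\subseteq N$ be the smallest convex subgroup containing the finitely many elements $t^js_it^{-j}$ with $0\le j<q$. The subgroups $\gamma^nD\gamma^{-n}$ are convex and generate $N$. Since $N\ne1$, we have $D\neq1$.

Convex subgroups form a chain, so $D$ is the smallest convex subgroup containing a single one of these elements. Let $C$ be as in Conrad's theorem. The group $D$ has a nonzero homomorphism to $\mathbb R$, while $N$ has none. So $D\ne N$, and hence $\gamma D\gamma^{-1}\ne D$. The subgroups $\gamma^nD\gamma^{-n}$ are therefore strictly nested, and the nonempty sets
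$$J_n=\gamma^n(D\setminus C)\gamma^{-n}\qquad(n\in\mathbb Z)$$
are pairwise disjoint.

For $A\subseteq\mathbb Z$, obtain $P_A$ from $P$ by reversing the signs of all elements of $\bigcup_{n\in A}J_n$. For finite $A$ this is an ordering by (O2): for each $n\in A$, reverse the order on $\gamma^nD\gamma^{-n}$ and then again on $\gamma^nC\gamma^{-n}$. Since $\mathrm{LO}(\Gamma)$ is closed, $P_A$ is an ordering for every $A$.

The map $A\mapsto P_A$ is a continuous injection, and $\gamma P_A\gamma^{-1}=P_{A+1}$. This contradicts (S1) and (S2).

*Case 2: $d\ge2$.* Choose $u,v\in S$ that are independent in $H_1(N;\mathbb Q)$. Choose a homomorphism $\phi\colon N\to\mathbb Q$ with $\phi(u)=1$ and $\phi(v)=0$. For $c\in\mathbb R^S$, let each letter $s\in S$ act on $\mathbb R$ by $z\mapsto e^{\phi(s)}z+c_s$. A word $w$ then acts by
$$z\mapsto e^{\phi(w)}z+\ell_w(c),$$
where $\ell_w\in\mathbb R^{(S)}$ is a finitely supported vector with entries in the ring $\mathbb Z[e^p:p\in\mathbb Q]$.

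Since $e$ is transcendental, this ring has a homomorphism to $\mathbb Z$ that sends every $e^p$ to $1$. It takes $\ell_w$ to the exponent-sum vector of $w$. The exponent-sum vectors of the words in $R\cup\{u,v\}$ are linearly independent, and a minor with nonzero image is nonzero. So the corresponding vectors $\ell_w$ are linearly independent over $\mathbb R$.

As $\mathbb R^S$ is the dual of $\mathbb R^{(S)}$, we can choose $c$ with $c_u=0$, $c_v=1$ and $\ell_r(c)=0$ for all $r\in R$. This defines an action of $N$ by increasing affine maps, with
$$u(z)=ez,\qquad v(z)=z+1,\qquad uvu^{-1}(z)=z+e.$$
For $z\in\mathbb R$, reorder $N$ to obtain
$$P_z=(P\setminus N)\cup\{g\in N:g(z)>z\}\cup\{g\in P\cap N:g(z)=z\}.$$

The Borel map $z\mapsto P_z$ is injective. Indeed, if $z<z'$, then some conjugate of $u$ in $N$ has its repelling fixed point in $(z,z')$, because $\mathbb Z+e\mathbb Z$ is dense. This conjugate lies in $P_{z'}\setminus P_z$.

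Finally, $gP_zg^{-1}=P_{g(z)}$ whenever $g\in N$ fixes $P$. Taking $g=v^q$ and $g=(uvu^{-1})^q$ shows that $z\mapsto P_z$ sends each coset of the dense subgroup $q\mathbb Z+qe\mathbb Z$ into one conjugacy class. This again contradicts (S1) and (S2). ∎
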